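\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{Z}[\sqrt{-1}]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\tM}{{}^t\!M}
\newcommand{\uc}{\mathbf{c}}
\newcommand{\uL}{\mathbf{L}}
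\newcommand{\up}{\mathbf{p}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uq}{\mathbf{q}}
\newcommand{\ur}{\mathbf{r}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\uxi}{{\boldsymbol{\xi}}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\matrice}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Two-parameter minima of extremal numbers]
{The two-parameter minima of extremal numbers\\ on the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy estimated the two-parameter successive minima of $(1,\xi,\xi^2)$ on one side
of the diagonal, for a special class of extremal numbers $\xi$. We show that these
minima follow a universal self-similar map on the whole plane, up to a sublinear
error which in general is unbounded. In particular, $\xi^2$ has irrationality
exponent $2$. We also extend Roy's formula beyond the diagonal and, in suitable
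coordinates, to all extremal numbers.
\end{abstract}

\maketitle

\section{Introduction}

Fix a point $\uxi=(1,\xi_1,\xi_2)\in\bR^3$. Given $\uq=(q_1,q_2)\in\bR^2$ and
$j\in\{1,2,3\}$, let $L_{\uxi,j}(\uq)$ be the least $t\in\bR$ such that the integer
solutions of
\[
 |x_0|\le e^t,\quad |x_0\xi_1-x_1|\le e^{t-q_1},\quad |x_0\xi_2-x_2|\le e^{t-q_2}
\]
span a space of dimension at least $j$. The resulting map
$\uL_\uxi=(L_{\uxi,1},L_{\uxi,2},L_{\uxi,3})$ governs rational approximation to $\uxi$
for all weights at once. By Minkowski's second theorem, it satisfies
\begin{equation}
\label{eq:Mink}
 L_{\uxi,1}(\uq)+L_{\uxi,2}(\uq)+L_{\uxi,3}(\uq)=q_1+q_2+\cO(1).
\end{equation}
Its restriction to the diagonal belongs to the parametric geometry of numbers of
Schmidt and Summerer \cite{SS}. That restriction has been studied in detail for
$\uxi=(1,\xi,\xi^2)$ when $\xi$ is extremal or of Sturmian type \cite{R2004,P}.
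Away from the diagonal, the main difficulty lies in the sector
\[
 \cD=\{(q_1,q_2)\in\bR^2\,;\,0\le q_1/2\le q_2\le 2q_1\}.
\]

In \cite[Theorem~3.3]{R2026}, Roy considers the points $\uxi=(1,\xi,\xi^2)$ with $\xi$
in certain sets $\cE_m$ of extremal numbers. He constructs an explicit map $\uP$ such
that, for some $\rho=\rho(\xi)>0$,
\begin{equation}
\label{eq:Roy}
 \uL_\uxi(\uq)=\rho\uP(\rho^{-1}\uq)+\cO(1)
 \quad\text{on}\quad
 \cA=\{\uq\in\bR^2\,;\,q_1\ge0,\ q_2\le q_1\}.
\end{equation}
He leaves open the upper half of $\cD$, where his computations suggest chaotic
behaviour. We know of no later result on this question.

The purpose of this paper is to remove the two restrictions in \eqref{eq:Roy}, the one
on $\uq$ and the one on $\xi$. Let $\gamma=(1+\sqrt5)/2$. We show that a single map
$\uP^\infty\colon\bR^2\to\bR^3$, with $\uP^\infty(\gamma\uq)=\gamma\uP^\infty(\uq)$,
approximates $\uL_\uxi$ up to $o(\|\uq\|)$ on the whole plane, after rescaling, for all
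$m$ and all $\xi\in\cE_m$. So any chaos is confined to the error term. This term is
bounded on a sector larger than $\cA$, and we prove that it need not be bounded on
$\cD$. We then show that Roy's map describes every extremal number, provided that the
rational coordinates are suitably chosen. The results are stated in
section~\ref{sec:main}, and they are applied to exponents of approximation in
section~\ref{sec:exp}.

Two points remain open. In the sector $\sigma_0q_1<q_2<2q_1$, where
$\sigma_0\simeq1.134$, we can compute $\uP^\infty$ to any accuracy, but we have no closed
formula for it. Moreover, for extremal numbers which are not of $\GL_2(\bZ)$-type,
our estimate on $\cA$ has a logarithmic error term.

We take from \cite{R2026} the map $\uP$ and its combinatorics. Our approximation points
on $\cA$ come from a different construction, reminiscent of folded continued fractions
\cite{PS} and of mutations of exceptional bundles \cite{GR}. For the whole plane, we
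solve the problem once in the coordinate ring of the Markoff surface and specialize the
solution along an orbit. This plan is borrowed from Mahler's method, as applied to
irrationality measures in \cite{AR}. The link between extremal numbers and Markoff's
equation is due to Roy \cite{R2011}. The basis and the valuations of
section~\ref{sec:ring} are a special case of those attached to multicurves and measured
laminations (see \cite{MS}). We prove directly what we need about them.

\section{Basic tool}
\label{sec:tool}

We write $\|\cdot\|$ for the maximum norm, and $\Phi\colon\bR^3\to\bR^3$ for the map that
sorts coordinates in non-decreasing order. Both $\Phi$ and $\uL_\uxi$ are $1$-Lipschitz
\cite[Section~2]{R2026}, and each $L_{\uxi,j}$ is non-decreasing in $q_1$ and in $q_2$.

It is convenient to allow a rational change of coordinates. Fix $g\in\GL_3(\bQ)$. For
$\ux\in\bC^3$, write $g\ux=(y_0,y_1,y_2)$ and set
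\begin{gather*}
 \Delta_0(\ux)=y_0,\quad \Delta_1(\ux)=y_0\xi_1-y_1,\quad \Delta_2(\ux)=y_0\xi_2-y_2,\\
 L(\ux,\uq)=\max_{0\le i\le2}\big(q_i+\log|\Delta_i(\ux)|\big),
\end{gather*}
where $q_0=0$ here and in the sequel. The next lemma is a variant of
\cite[Lemma~2.2]{R2026}.

\begin{lemma}
\label{lem:tool}
Let $\uy_1,\uy_2,\uy_3\in\bG^3$ be linearly independent over $\bC$, and let
$\up=(p_1,p_2,p_3)\in\bR^3$ satisfy $L(\uy_j,\uq)\le p_j$ for $j=1,2,3$. Then
\[
 \|\uL_\uxi(\uq)-\Phi(\up)\|\le p_1+p_2+p_3-q_1-q_2+\cO(1),
\]
with an implied constant depending only on $\uxi$ and $g$.
\end{lemma}

\begin{proof}
As the determinant is multilinear, we can replace each $\uy_j$ by its real or its
imaginary part without losing independence. This does not increase $L(\uy_j,\uq)$.
Clearing the denominators of $g$, we get $\uL_\uxi(\uq)\le\Phi(\up)+\cO(1)$ in each
coordinate. We conclude by \eqref{eq:Mink}.
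\end{proof}

\section{Notation and main results}
\label{sec:main}

\subsection{The map $\uP$}
Let $F_{-1}=0$, $F_0=1$ and $F_{k+2}=F_{k+1}+F_k$, and let $\cF$ be the set of these
numbers. We often use the relations $2F_k=F_{k+1}+F_{k-2}$ and
$F_k=\gamma^{k+1}/\sqrt5+\cO(\gamma^{-k})$. Define $\alpha\colon\bN\to\cF$ by
\[
 \alpha(n)=n\ \text{ if } n\in\cF,\qquad
 \alpha(n)=\alpha(n-2F_{k-2})\ \text{ if } F_k<n<F_{k+1},
\]
and put $\cV_\ell=\{n\in\bN\,;\,\alpha(n)\ge F_\ell\}$. For $\ell\ge2$, a \emph{triple of
level $\ell$} consists of three consecutive elements $u<v<w$ of $\cV_\ell$ with
$\alpha(v)=F_\ell$. We need the following facts from
\cite[Lemmas~4.2 and~4.4, Corollary~4.8, Proposition~4.11]{R2026}.
\begin{itemize}
\item[(V1)] We have $\cV_2=\{2,3,\dots\}$. For $\ell\ge3$, consecutive elements of
$\cV_\ell$ differ by $F_{\ell-2}$ or $F_{\ell-1}$.
\item[(V2)] For $\ell\ge2$, the first six elements of $\cV_\ell$ are $F_\ell$,
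$F_{\ell+1}$, $F_{\ell+1}+F_{\ell-1}$, $F_{\ell+2}$, $F_{\ell+2}+F_{\ell-2}$ and
$F_{\ell+2}+F_\ell$.
\item[(V3)] Each triple of level $\ell$ has $w-u=F_\ell$.
\end{itemize}
In particular, for $k\ge4$,
\begin{equation}
\label{eq:triples}
 (F_k,\,F_k+F_{k-2},\,F_{k+1})\et(F_k,\,F_k+F_{k-4},\,F_k+F_{k-2})
\end{equation}
are triples of levels $k-1$ and $k-2$ respectively.

For $n\in\bN$, let $\pi_n(\uq)=\max\{q_1-n,\,q_2-\alpha(n),\,n\}$. Let $\cA(n)$,
$\cB(n)$ and $\cC(n)$ be the sets where this maximum is attained by the first, second
and third term. By \cite[Theorem~6.1]{R2026}, the sector $\cA$ is the union of the
\emph{trapezes} $\cA(n)\cap\cC(n+1)$ with $n\ge0$ and of the \emph{cells}
$\cA(u)\cap\cB(v)\cap\cC(w)$ of the triples of all levels. Roy's map
$\uP=(P_1,P_2,P_3)$ is given on these sets respectively by
\[
 \uP(\uq)=\Phi(q_1-n,\,q_2-1,\,n+1)\et\uP(\uq)=\Phi(q_1-u,\,q_2-\alpha(v),\,w).
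\]
It is $1$-Lipschitz \cite[Section~7]{R2026}, and \cite[Theorem~3.2]{R2026} gives
\begin{equation}
\label{eq:40}
 \|\uP(\gamma\uq)-\gamma\uP(\uq)\|\le40\quad(\uq\in\cA).
\end{equation}

\subsection{Extremal numbers}
\label{ssec:ext}
A real number $\xi$, neither rational nor quadratic, is \emph{extremal} if, for some
$c>0$ and each $X\ge1$, there is a non-zero $\ux\in\bZ^3$ with $|x_0|\le X$ and
$|x_0\xi^j-x_j|\le cX^{-1/\gamma}$ for $j=1,2$. Such a number is transcendental
\cite[Section~1]{R2008}. By \cite[Theorem~2.1]{R2008}, there are integer matrices $W'_i$
with bounded non-zero determinants, and $M\in\GL_2(\bQ)$ with $\tM\neq\pm M$, such that
the matrices $W_i=|\det W'_i|^{-1/2}W'_i$ have the following properties for $i\ge1$.
\begin{itemize}
\item[(E1)] We have $W_{i+2}=W_{i+1}W_i$, and $\ux_i:=W_iM_i^{-1}$ is symmetric, where
$M_i=M$ for even $i$ and $M_i=\tM$ for odd $i$.
\item[(E2)] The sequence $(W_i)$ is unbounded and $\|W_{i+1}\|\asymp\|W_i\|^\gamma$.
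\item[(E3)] We have $\|(\xi,-1)W_i\|\asymp\|W_i\|^{-1}$.
\end{itemize}
Conversely, by the same theorem, an unbounded sequence in $\GL_2(\bZ)$ which satisfies
(E1) and $\|W_{i+2}\|\gg\|W_{i+1}\|\,\|W_i\|$ also satisfies (E2) and (E3) for some
extremal $\xi$. We fix such data for each $\xi$. By (E2), the limit
$\rho=\lim F_i^{-1}\log\|W_i\|$ exists and is positive.

The number $\xi$ is \emph{of $\GL_2(\bZ)$-type} if the $W_i$ can be taken in
$\GL_2(\bZ)$, and then we always take them so. These are the numbers whose continued
fraction ends with the Fibonacci word on two non-commuting words
\cite[Theorem~2.2]{R2008}. For an integer $m\ge1$, the set $\cE_m$ consists of those for
which we may further take
\begin{equation}
\label{eq:M}
 M=\matrice{m}{1}{-1}{0}.
\end{equation}

\subsection{Main result}
Put $\sigma_0=(1-\gamma^{-3}/2)^{-1}=1.1338\dots$, and denote by $\uq^+$ the point
$(\max\{q_1,q_2\},\min\{q_1,q_2\})$.

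\begin{theorem}
\label{thm:main}
There is a $1$-Lipschitz map
$\uP^\infty=(P^\infty_1,P^\infty_2,P^\infty_3)\colon\bR^2\to\bR^3$ satisfying
$\uP^\infty(\gamma\uq)=\gamma\uP^\infty(\uq)$ such that, for each $m\ge1$ and each
$\xi\in\cE_m$, the point $\uxi=(1,\xi,\xi^2)$ has
\begin{equation}
\label{eq:main}
 \uL_\uxi(\uq)=\rho\uP^\infty(\rho^{-1}\uq)+o(\|\uq\|)
 \quad(\uq\in\bR^2,\ \|\uq\|\to\infty).
\end{equation}
Moreover, the following assertions hold.
\begin{itemize}
\item[(i)] On the sector where $q_1\ge0$ and $q_2\le\sigma_0q_1$, the error term in
\eqref{eq:main} is bounded, and $\uL_\uxi(\uq)=\rho\uP(\rho^{-1}\uq^+)+\cO(1)$.
\item[(ii)] If $0\le q_1\le q_2$, then $P_1^\infty(q_1,q_2)\ge P_1^\infty(q_2,q_1)$. This
inequality is strict at some points.
\item[(iii)] If $q_2\ge\max\{0,2q_1\}$, then $\uP^\infty(\uq)=(q_1,q_2/2,q_2/2)$.
\end{itemize}
\end{theorem}

For $q_1,q_2\le0$, we have $\uP^\infty(\uq)=\Phi(0,q_1,q_2)$ by
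\cite[Lemma~2.3(i)]{R2026}. Thus $\uP^\infty$ is explicit outside of the sector
$\sigma_0q_1<q_2<2q_1$. By (ii), it is not the mirror image of Roy's map there.

One may hope to extend $\uP$ to $\cD$ in such a way that both \eqref{eq:Roy} and a bound
like \eqref{eq:40} remain true. This is impossible.

\begin{theorem}
\label{thm:ex}
For each $m\ge1$, there exists $\xi\in\cE_m$ such that $\xi^2$ has unbounded partial
quotients and such that, for $\uxi=(1,\xi,\xi^2)$, the difference
$\uL_\uxi(\gamma\uq)-\gamma\uL_\uxi(\uq)$ is unbounded on the half-line $q_2=2q_1\ge0$.
In particular, the error term in \eqref{eq:main} is unbounded on $\cD$ for this $\xi$.
\end{theorem}

\subsection{Arbitrary extremal numbers}
Let $\xi$ be extremal. We identify $(x_0,x_1,x_2)$ with the symmetric matrix whose rows
are $(x_0,x_1)$ and $(x_1,x_2)$, and we put $\Xi=(1,\xi,\xi^2)$. Write
\[
 M=N+hJ\quad\text{with $N$ symmetric and}\quad J=\matrice{0}{1}{-1}{0}.
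\]
Then $N\ne0$ and $h\neq0$. Let $\ur=\adj(N)\in\bQ^3$ be the adjugate of $N$.

We say that $\uxi=(1,\xi_1,\xi_2)$ is \emph{associated} to $\xi$ if it is proportional to
$g\Xi$ for some $g\in\GL_3(\bQ)$. We then use the notation of section~\ref{sec:tool} for
this $g$, which is the identity when $\uxi=\Xi$. The point $\uc=g^{-1}(0,0,1)$ spans the
common kernel of $\Delta_0$ and $\Delta_1$. We say that $\uxi$ is \emph{adapted} if $\uc$
is proportional to $\ur$. Adapted points exist for every $\xi$. For $\xi\in\cE_m$, we have
$\ur=(0,0,m)$, so that $(1,\xi,\xi^2)$ is adapted. Hence the next result contains
\eqref{eq:Roy}.

\begin{theorem}
\label{thm:all}
Let $\xi$ be any extremal number, let $\uxi$ be associated to $\xi$, and put
$\mathbf{E}(\uq)=\uL_\uxi(\uq)-\rho\uP(\rho^{-1}\uq)$ for $\uq\in\cA$.
\begin{itemize}
\item[(i)] If $\uxi$ is adapted, then $\mathbf{E}(\uq)=\cO(\log(2+q_1))$ on $\cA$. If
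moreover $\xi$ is of $\GL_2(\bZ)$-type, then $\mathbf{E}$ is bounded on $\cA$.
\item[(ii)] In all cases, $\mathbf{E}$ is bounded on the sector
$0\le q_2\le q_1\le\sigma_0q_2$.
\item[(iii)] If $\xi$ is of $\GL_2(\bZ)$-type and $\uxi=(1,\xi,\xi^2)$ is not adapted, then
$\mathbf{E}(\uq)$ is not $o(\|\uq\|)$ on $\cA$, even if $\rho$ is replaced by another
positive constant.
\end{itemize}
\end{theorem}

For example, let $\xi=[0,a,b,a,a,b,\dots]$ be the Fibonacci continued fraction on two
distinct positive integers. We may take $M$ with rows $(ab+1,a)$ and $(b,1)$, and then
$\ur=(1,-(a+b)/2,ab+1)$. So \eqref{eq:Roy} fails for $(1,\xi,\xi^2)$, but it holds for
\[
 \uxi=\Big(1,\ \frac{\xi^2-ab-1}{2\xi+a+b},\ \frac{1}{2\xi+a+b}\Big).
\]

\subsection{Proof of the main result}
The key step is the following statement, proved in section~\ref{sec:key}. What matters
is that $\up$ depends neither on $k$ nor on $\xi$.

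\begin{theorem}
\label{thm:key}
Let $\uq\in\bR^2$ and $\varepsilon>0$. There exists $\up\in\bR^3$ with
$p_1+p_2+p_3\le q_1+q_2+\varepsilon$ such that, for each $m\ge1$, each $\xi\in\cE_m$ and
each large enough $k$, the point $\uxi=(1,\xi,\xi^2)$ has the following properties, with
implied constants independent of $k$.
\begin{itemize}
\item[(i)] There are linearly independent $\uy_1,\uy_2,\uy_3\in\bG^3$ with
$L(\uy_j,\rho\gamma^k\uq)\le\rho\gamma^kp_j+\cO(1)$ for $j=1,2,3$.
\item[(ii)] If $0\le q_1\le q_2$, then
$L_{\uxi,1}(\rho\gamma^k\uq^+)\le\rho\gamma^k\min\{p_1,p_2,p_3\}+\cO(1)$.
\end{itemize}
\end{theorem}

Granting this, together with Theorem~\ref{thm:all} and Proposition~\ref{prop:obs}, we
prove Theorem~\ref{thm:main}. By Theorem~\ref{thm:key}(i) and Lemma~\ref{lem:tool},
\[
 \limsup_{k\to\infty}\big\|(\rho\gamma^k)^{-1}\uL_\uxi(\rho\gamma^k\uq)-\Phi(\up)\big\|
 \le\varepsilon .
\]
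As $\varepsilon$ is arbitrary, the limit
\begin{equation}
\label{eq:limit}
 \uP^\infty(\uq)=\lim_{k\to\infty}(\rho\gamma^k)^{-1}\uL_\uxi(\rho\gamma^k\uq)
\end{equation}
exists, and it is independent of $m$ and $\xi$. It satisfies
$\uP^\infty(\gamma\uq)=\gamma\uP^\infty(\uq)$, and its coordinates have sum $q_1+q_2$. All
the maps in \eqref{eq:limit} are $1$-Lipschitz. So $\uP^\infty$ is $1$-Lipschitz and the
convergence is uniform for $1\le\|\uq\|\le\gamma$. This gives \eqref{eq:main}.

Apply Theorem~\ref{thm:all}(i) to $(1,\xi,\xi^2)$ and Theorem~\ref{thm:all}(ii) to
$(1,\xi^2,\xi)$. This yields $\uL_\uxi(\uq)=\rho\uP(\rho^{-1}\uq^+)+\cO(1)$ on the sector
of (i). Thus $\uP^\infty(\uq)=\lim\gamma^{-k}\uP(\gamma^k\uq^+)$ there. By \eqref{eq:40},
this limit lies within $40\gamma$ of $\uP(\uq^+)$, and (i) follows.

For $0\le q_1\le q_2$, Theorem~\ref{thm:key}(ii) gives
$P^\infty_1(\uq^+)\le\min p_j\le P^\infty_1(\uq)+\varepsilon$. This proves the inequality
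in (ii). It is strict at some point by case (b) of Proposition~\ref{prop:obs}.

Finally, let $q\ge0$. Since $\xi$ is badly approximable, \cite[Lemma~2.3(ii)]{R2026}
gives $P_1^\infty(2q,q)=q$. By (ii), we get $P_1^\infty(q,2q)\ge q$, and so
$\uP^\infty(q,2q)=(q,q,q)$. If $q_2\ge\max\{0,2q_1\}$, monotonicity in $q_1$ then gives
$P_3^\infty(\uq)\le q_2/2$, while the point $(0,1,0)$ gives $P_1^\infty(\uq)\le q_1$. As
the three coordinates have sum $q_1+q_2$, this proves (iii). \qed

\section{Preliminary estimates}
\label{sec:prelim}

Up to the end of section~\ref{sec:obs}, we fix an extremal number $\xi$ and an associated
point $\uxi$. Implied constants depend only on these data. We set
\[
 t_i=\trace(W_i),\quad d_i=\det(W_i)=\pm1,\quad X_i=\exp(\rho F_i),
\]
so that $X_{i+2}=X_{i+1}X_i$. The formula $t(\ux)=\trace(\ux M)=\trace(\ux\,\tM)$ defines
a non-zero rational linear form on symmetric matrices, with $t(\ux_i)=t_i$. No such form
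vanishes at $\Xi$. Note also that $\ux_i\in\eta_i\bZ^3$, where $\eta_i$ runs through a
finite set of positive numbers with rational squares.

The next lemma is \cite[Proposition~11.1]{R2026} when $\xi$ is of $\GL_2(\bZ)$-type.

\begin{lemma}
\label{lem:prelim}
For each $i\ge1$, we have
\begin{equation}
\label{eq:rec}
 \ux_{i+2}=W_{i+1}\ux_i=W_i\ux_{i+1}\et\ux_{i+3}=t_{i+1}\ux_{i+2}-d_{i+1}\ux_i,
\end{equation}
and $|\det(\ux_i,\ux_{i+1},\ux_{i+2})|$ is a non-zero constant. For large $i$, we have
\begin{equation}
\label{eq:est}
 \log|t_i|=\rho F_i+\cO(\gamma^{-i})\et\ux_i=t_i\,t(\Xi)^{-1}\Xi+\cO(X_i^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
By (E1), we have $\ux_{i+2}=W_{i+1}\ux_i=\ux_{i+1}M_{i+1}\ux_i$, and transposition gives
$\ux_{i+2}=W_i\ux_{i+1}$. Thus $\ux_{i+3}=W_{i+1}^2\ux_i$, and \eqref{eq:rec} follows from
the Cayley--Hamilton theorem.

By (E2), we have $\|W_i\|\asymp X_i$. So (E3) gives $\ux_i=x_{i,0}\Xi+\cO(X_i^{-1})$.
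Applying $t$, we obtain the second estimate in \eqref{eq:est}, and $|t_i|\asymp X_i$ for
large $i$. By \eqref{eq:rec}, the span of $\ux_i,\ux_{i+1},\ux_{i+2}$ and the absolute
value of their determinant do not depend on $i$. This span is defined over $\bQ$ and
contains $\Xi$, so it is $\bR^3$.

Applying $t$ to \eqref{eq:rec} gives $t_{i+3}=t_{i+1}t_{i+2}-d_{i+1}t_i$. Hence
$a_i=\log|t_i|$ satisfies $a_{i+2}=a_{i+1}+a_i+\cO(\gamma^{-2i})$. Put
$b_i=a_{i+1}+\gamma^{-1}a_i$ and $b'_i=a_{i+1}-\gamma a_i$. Then
$b_{i+1}=\gamma b_i+\cO(\gamma^{-2i})$ and $b'_{i+1}=-\gamma^{-1}b'_i+\cO(\gamma^{-2i})$.
So $\sqrt5\,a_i=b_i-b'_i=c\gamma^i+\cO(\gamma^{-i})$ for a constant $c$, and the first
estimate follows.
\end{proof}

In particular, we have $|\Delta_0(\ux_k)|\asymp X_k$ for large $k$, and
$|\Delta_j(\ux_k)|\ll X_k^{-1}$ for $j=1,2$.

Direct computation shows that $\det(\ux,\uy,\uz)=-\trace(\uy\,\adj(\ux)\,\uz J)$ for any
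symmetric matrices $\ux,\uy,\uz$. In view of \eqref{eq:rec}, this yields, for $j\ge 2$ in
the first formula and $j\ge1$ in the second,
\begin{equation}
\label{eq:dets}
\begin{aligned}
 \det(\ux_j,\ux_{j+1},\uz)&=-\det(\ux_j)\,\trace(\ux_{j-1}M_{j-1}\uz J),\\
 \det(\ux_j,\ux_{j+2},\uz)&=-\det(\ux_j)\,\trace(\ux_{j+1}M_{j+1}\uz J).
\end{aligned}
\end{equation}
The role of $\ur$ is explained by the next lemma.

\begin{lemma}
\label{lem:form}
The alternating form $\langle\ux,\uy\rangle=-h^{-1}\det(M)\det(\ux,\uy,\ur)$ has kernel
$\bR\ur$. In the same ranges of $j$, it satisfies
\[
 \langle\ux_j,\ux_{j+1}\rangle=(-1)^jd_jt_{j-1}\et
 \langle\ux_j,\ux_{j+2}\rangle=(-1)^jd_jt_{j+1}.
\]
Moreover, for any $\ux,\uy,\uz\in\bR^3$, we have
\begin{equation}
\label{eq:ker}
 \langle\uy,\uz\rangle\ux+\langle\uz,\ux\rangle\uy+\langle\ux,\uy\rangle\uz\in\bR\ur.
\end{equation}
\end{lemma}

\begin{proof}
We have $M_i=N+(-1)^ihJ$ and $J\ur J=-N$, thus $M_i\ur J=\det(N)J-(-1)^ihN$. Hence
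$\trace(\ux_iM_i\ur J)=-(-1)^iht_i$. The two formulas follow from \eqref{eq:dets}, since
$\det(\ux_j)=d_j/\det(M)$. The last assertion is Cramer's rule for the four vectors
$\ux,\uy,\uz,\ur$.
\end{proof}

For the point $\uc$, we put $\varphi_j(\ux)=\trace(\ux M_j\uc J)$. This rational linear
form depends only on the parity of $j$.

\begin{lemma}
\label{lem:Delta1}
The forms $\varphi_0$ and $\varphi_1$ are non-zero, and $|\Delta_1(\ux_k)|\asymp X_k^{-1}$
for large $k$.
\end{lemma}

\begin{proof}
If $\varphi_j=0$, then $M_j\uc J$ is skew-symmetric. So $M_j\uc$ is a non-zero scalar
matrix, and $M_j$ is symmetric, which is false. By \eqref{eq:est} and \eqref{eq:dets}, we
deduce that $|\det(\ux_k,\ux_{k+1},\uc)|\asymp X_{k-1}$. Up to a fixed non-zero factor,
this determinant is $\Delta_0(\ux_k)\Delta_1(\ux_{k+1})-\Delta_1(\ux_k)\Delta_0(\ux_{k+1})$.
The first product is $\cO(X_{k-1}^{-1})$, and the estimate follows.
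\end{proof}

\section{A family of points and proof of Theorem \ref{thm:all}(i)}
\label{sec:fold}

For $k\ge3$, define a linear automorphism $\Sigma_k$ of $\bR^3$ by
\[
 \Sigma_k(\ux)=\ux-(-1)^kd_k\langle\ux,\ux_k\rangle\ux_k .
\]
It preserves the alternating form and fixes $\ux_k$. By Lemma~\ref{lem:form} and
\eqref{eq:rec}, it maps $\ux_{k-2}$ to $-d_{k-1}\ux_{k+1}$. This matches the reflection
$n\mapsto2F_k-n$, which fixes $F_k$ and maps $F_{k-2}$ to $F_{k+1}$. So we define points
$\ux(n)$ for $n\ge1$ by $\ux(F_k)=\ux_k$ for $k\ge1$, and by
\[
 \ux(n)=\Sigma_k(\ux(n'))\quad\text{with}\quad n'=2F_k-n,\quad\text{if $F_k<n<F_{k+1}$.}
\]
In the latter case, we have $F_{k-2}<n'<F_k$.

\begin{lemma}
\label{lem:alpha}
If $F_k<n<F_{k+1}$, then $\alpha(n')=\alpha(n)$.
\end{lemma}

\begin{proof}
The integers $n'$ and $n-2F_{k-2}$ are less than $F_k$ and have sum $2F_{k-1}$. If they
differ, the larger one lies in $]F_{k-1},F_k[$ and the smaller one is its reflection. So,
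by induction on $k$, the map $\alpha$ takes the same value at both.
\end{proof}

Thus the sequence $n>n'>n''>\cdots$ stops at $\alpha(n)$. We call it the \emph{chain} of
$n$. The index $k$ decreases strictly along a chain.

\begin{lemma}
\label{lem:indep}
For each triple $(u,v,w)$ of level $\ell\ge2$, the points $\ux(u)$, $\ux(v)$, $\ux(w)$ are
linearly independent.
\end{lemma}

\begin{proof}
We argue by induction on $v$. As $\alpha(v)=F_\ell\le u<v$, we have $F_k<v<F_{k+1}$ for
some $k\ge\ell$, and then $u,w\in[F_k,F_{k+1}]$. On this closed interval,
$\ux(n)=\pm\Sigma_k(\ux(2F_k-n))$. So we may replace the triple by its reflection.
If $k\ge\ell+2$, Lemma~\ref{lem:alpha} shows that the reflection maps
$\cV_\ell\cap[F_k,F_{k+1}]$ onto $\cV_\ell\cap[F_{k-2},F_k]$. It therefore produces a
triple of level $\ell$ with a smaller middle term. Otherwise, (V2) gives
$(u,v,w)=(F_k,F_k+F_{k-2},F_{k+1})$. Its reflection is $(F_k,F_{k-1},F_{k-2})$, and
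Lemma~\ref{lem:prelim} applies.
\end{proof}

\begin{proposition}
\label{prop:fold}
If $F_k\le n<F_{k+1}$ with $k\ge1$, then $|\langle\ux(n),\ux_j\rangle|\ll\exp(\rho|n-F_j|)$
for $j=k$ and $j=k+1$.
\end{proposition}

\begin{proof}
Set $B_j(n)=|\langle\ux(n),\ux_j\rangle|\exp(-\rho|n-F_j|)$ and
$B(n)=\max\{B_k(n),B_{k+1}(n)\}$. By Lemma~\ref{lem:form} and \eqref{eq:est}, $B$ is
bounded on the positive Fibonacci numbers.

Suppose that $F_k<n<F_{k+1}$ with $k$ large, and let $D(n)=|n'-F_{k-1}|$. The properties
of $\Sigma_k$ give $B(n)=\max\{B_k(n'),B_{k-2}(n')\}$. We claim that
\begin{equation}
\label{eq:step}
 B(n)\le\big(1+\cO(\gamma^{-k})\big)\big(1+e^{-2\rho D(n)}\big)B(n').
\end{equation}
Indeed, \eqref{eq:ker} provides a relation
\[
 t_{k-2}\langle\ux(n'),\ux_{k-2}\rangle\pm t_{k-1}\langle\ux(n'),\ux_{k-1}\rangle
 \pm t_{k-3}\langle\ux(n'),\ux_k\rangle=0 .
\]
By \eqref{eq:est}, and since $F_{k-3}+F_k=2F_{k-1}$, its three terms have absolute values
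\[
 e^{\rho n'}B_{k-2}(n'),\quad e^{\rho(F_{k-1}+D(n))}B_{k-1}(n'),\quad
 e^{\rho(2F_{k-1}-n')}B_k(n'),
\]
up to factors $1+\cO(\gamma^{-k})$. If $n'\ge F_{k-1}$, then $n'=F_{k-1}+D(n)$ and
$B(n')=\max\{B_{k-1}(n'),B_k(n')\}$. We bound the first term by the sum of the other two.
If $n'<F_{k-1}$, then $n'=F_{k-1}-D(n)$ and $B(n')=\max\{B_{k-2}(n'),B_{k-1}(n')\}$. We
bound the third term by the sum of the other two. In both cases, \eqref{eq:step} follows.

It remains to show that the sum of $e^{-2\rho D(n)}$ over the steps of a chain is bounded
uniformly. Let $\delta(n)$ be the distance from $n$ to $\cF$. At each step, we have
\[
 \delta(n)=\min\{F_k-n',\,n'-F_{k-2}\}\et\delta(n')=\min\{\delta(n),D(n)\}.
\]
At the steps with $D(n)<\delta(n)$, the non-increasing quantity $\delta$ drops to the value
$D(n)$. So these values $D(n)$ are distinct non-negative integers. At the other steps, the
inequality $D(n)+\delta(n)\ge F_{k-3}$ gives $D(n)\ge F_{k-3}/2$, and each $k$ occurs at
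most once. Hence the sum is bounded. Iterating \eqref{eq:step} until we reach $\cF$ or a
bounded value of $k$, we conclude that $B$ is bounded.
\end{proof}

\begin{corollary}
\label{cor:fold}
Suppose that $\uxi$ is adapted. Then $L(\ux(n),\rho\uq)\le\rho\pi_n(\uq)+\cO(1)$ for each
$n\ge1$ and each $\uq\in\bR^2$.
\end{corollary}

\begin{proof}
Let $F_k\le n<F_{k+1}$ with $k$ large. By \eqref{eq:ker}, we have
\[
 \pm t_{k-1}\ux(n)\equiv
 \langle\ux(n),\ux_{k+1}\rangle\ux_k-\langle\ux(n),\ux_k\rangle\ux_{k+1}\mod\bR\ur .
\]
As $\Delta_0$ and $\Delta_1$ vanish at $\ur$, the proposition yields
\begin{align*}
 |\Delta_0(\ux(n))|&\ll e^{\rho(2F_k-n)}+e^{\rho n}\ll e^{\rho n},\\
 |\Delta_1(\ux(n))|&\ll e^{-\rho n}+e^{\rho(n-2F_{k+1})}\ll e^{-\rho n}.
\end{align*}
For $n\notin\cF$, we also have $\ux(n)-\ux(n')=\pm\langle\ux(n),\ux_k\rangle\ux_k$. Thus
$|\Delta_2(\ux(n))-\Delta_2(\ux(n'))|\ll e^{\rho(n-2F_k)}=e^{-\rho n'}$. Summing over the
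chain of $n$ gives $|\Delta_2(\ux(n))|\ll e^{-\rho\alpha(n)}$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:all}(i)}
As $\ux_k\in\eta_k\bZ^3$, the maps $\Sigma_k$ have rational matrices with a common
denominator. The chain of $n$ has $\cO(\log(n+1))$ steps. So $\ux(n)$ becomes an integer
point after multiplication by a positive number which is at most $(n+1)^{\cO(1)}$.

If $\xi$ is of $\GL_2(\bZ)$-type, this factor can be taken constant. Indeed, by
\eqref{eq:rec}, all $\ux_i$ lie in the lattice $\Gamma\subset\bQ^3$ spanned by
$\ux_2,\ux_3,\ux_4$. By Lemma~\ref{lem:form}, the alternating form is integral on $\Gamma$.
So each $\Sigma_k$ preserves $\Gamma$, and $\ux(n)\in\Gamma$ for all $n$.

Let $\uq\in\cA$, and let us estimate $\mathbf{E}(\rho\uq)$. Suppose first that $\uq$ lies
in the cell of a triple $(u,v,w)$. Then $\uP(\uq)=\Phi(\pi_u(\uq),\pi_v(\uq),\pi_w(\uq))$.
By (V3), these three numbers have sum $q_1+q_2$, and $w\le2u\le q_1$. The desired estimate
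follows from Lemma~\ref{lem:indep}, Corollary~\ref{cor:fold} and Lemma~\ref{lem:tool}.

Otherwise, $\uq$ lies in a trapeze $\cA(n)\cap\cC(n+1)$, and so $q_1=2n+\cO(1)$. By (V1),
some $v\in\{n,n+1\}$ has $\alpha(v)\le3$, whence $q_2\le n+\cO(1)$. If $n\ge4$, this $v$ is
the middle term of a triple of level $2$ or $3$. If $n<4$, we use the triple $(3,4,5)$
instead. The terms of this triple are $n+\cO(1)$, so its three points satisfy
$L(\cdot,\rho\uq)\le\rho n+\cO(1)$. Two of them are linearly independent together with
$\uc$, and $L(\uc,\rho\uq)=\rho q_2$. As $\uP(\uq)=\Phi(n,n,q_2)+\cO(1)$, we conclude again
by Lemma~\ref{lem:tool}. \qed

\section{Proof of Theorem \ref{thm:all}(ii)}
\label{sec:diag}

In this section, we replace each $\ux_k$ by the integer point $\eta_k^{-1}\ux_k$, which
only affects the implied constants. Let $k$ be large. Choose the integer $b$ nearest to
$\Delta_1(\ux_{k-1})/\Delta_1(\ux_k)$ and put $\uy=\ux_{k-1}-b\ux_k$. By
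Lemma~\ref{lem:Delta1}, we have $|b|\asymp X_{k-2}$, thus
\[
 |\Delta_0(\uy)|\asymp X_kX_{k-2},\quad|\Delta_1(\uy)|\ll X_k^{-1},\quad
 |\Delta_2(\uy)|\ll X_{k-1}^{-1}.
\]
Next, choose an integer $b'$ which minimizes $|\Delta_0(\ux_{k+1}-b'\uy)|$, and then an
integer $b''$ which minimizes $|\Delta_1(\uy')|$ for $\uy'=\ux_{k+1}-b'\uy-b''\ux_k$. Both
integers are $\cO(X_{k-3})$, and so
\[
 |\Delta_0(\uy')|\ll X_kX_{k-2},\quad|\Delta_1(\uy')|\ll X_k^{-1},\quad
 |\Delta_2(\uy')|\ll X_{k-2}^{-1}.
\]

Now suppose that $q_2\le q_1\le\sigma_0q_2$ and $2F_k\le q_1\le2F_{k+1}$. By the choice of
$\sigma_0$, we have $q_1-q_2\le\gamma^{-3}F_{k+1}$ and $q_2\ge(2-\gamma^{-3})F_k$. Since
$\mathbf{E}$ is Lipschitz, we may increase $q_2$ by a bounded amount and assume that
\[
 0\le q_1-q_2\le F_{k-2}\et q_2\ge F_k+2F_{k-2}.
\]
If $q_2\ge2F_k$, then $\uq$ lies in the cell of the first triple in \eqref{eq:triples}. The
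independent points $\ux_k,\uy,\ux_{k+1}$ have $\rho^{-1}L(\cdot,\rho\uq)$ bounded above, up
to $\cO(1)$, by
\[
 q_1-F_k,\quad q_2-F_{k-1},\quad F_{k+1}.
\]
If $q_2<2F_k$, then $\uq$ lies in the cell of the second triple. For the independent points
$\ux_k,\uy',\uy$, the corresponding bounds are
\[
 q_1-F_k,\quad q_2-F_{k-2},\quad F_k+F_{k-2}.
\]
In both cases, the three bounds are the coordinates of $\uP(\uq)$ in some order, and their
sum is $q_1+q_2$. So $\mathbf{E}(\rho\uq)=\cO(1)$ by Lemma~\ref{lem:tool}. \qed

\section{An obstruction and proof of Theorem \ref{thm:all}(iii)}
\label{sec:obs}

The point $\uq_k=(2F_k+2F_{k-2},2F_k)$ lies in the cell of the first triple in
\eqref{eq:triples}, and $P_1(\uq_k)=F_k+F_{k-2}$.

\begin{proposition}
\label{prop:obs}
Suppose that either
\begin{itemize}
\item[(a)] $\xi$ is of $\GL_2(\bZ)$-type and $\uxi=(1,\xi,\xi^2)$ is not adapted, or
\item[(b)] $\xi\in\cE_m$ and $\uxi=(1,\xi^2,\xi)$.
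\end{itemize}
Then there exists $c>0$ such that $L_{\uxi,1}(\rho\uq_k)\ge\rho P_1(\uq_k)+cF_k$ for each
large even $k$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We claim that there are $\beta,\kappa\in\bQ$ with $\kappa\ne0$ such that
$\varphi_1$ is a non-zero multiple of $x_1-\beta x_0$, and
\[
 \varphi_0\equiv\kappa x_0\mod\varphi_1,\qquad t(1,\beta,\beta^2)\neq0 .
\]
In case (b), we have $\uc=(0,1,0)$, $\varphi_0=2x_1-mx_0$, $\varphi_1=-2x_1-mx_0$ and
$t=mx_0$, so the claim is clear.

In case (a), write $M=(m_{ij})$. By \eqref{eq:rec}, the matrix $M^{-1}\,\tM$ is a
commutator of $W_2$ and $W_3$, so it lies in $\GL_2(\bZ)$. If $m_{22}=0$, it is triangular
with diagonal entries $(m_{12}/m_{21})^{\pm1}$. Then $m_{21}=-m_{12}$, and $\uxi$ is
adapted. Hence $m_{22}\neq0$. We find $\varphi_0=-m_{12}x_0-m_{22}x_1$ and
$\varphi_1=-m_{21}x_0-m_{22}x_1$. So the claim holds with $\beta=-m_{21}/m_{22}$ and
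$\kappa=m_{21}-m_{12}$, since $t(1,\beta,\beta^2)=\det(M)/m_{22}$.

Put $\psi=x_2-\beta^2x_0$. The forms $t,\psi,\varphi_1$ are then linearly independent, and
$\det(\ux)\equiv x_0\psi$ modulo $\varphi_1$ in $\bQ[x_0,x_1,x_2]$.

\textbf{Step 2.} Suppose that the conclusion fails. Let $k$ run through a suitable sequence
of even integers, and write $\lesssim$ for inequalities up to a factor $X_k^{o(1)}$. There
is a non-zero point $\uy$ in the lattice $\Gamma$ of section~\ref{sec:fold} with
\[
 |\Delta_0(\uy)|\lesssim X_kX_{k-2},\quad|\Delta_1(\uy)|\lesssim(X_kX_{k-2})^{-1},\quad
 |\Delta_2(\uy)|\lesssim X_{k-1}^{-1}.
\]
Expanding determinants in the coordinates $\Delta_0,\Delta_1,\Delta_2$, we find
\begin{gather*}
 |\det(\uy,\ux_{k-1},\ux_k)|\lesssim X_{k-3}^{-1},\qquad
 |\det(\uy,\ux_k,\ux_{k+1})|\lesssim1,\\
 |\det(\uy,\ux_{k+1},\uc)|\lesssim X_{k-3}.
\end{gather*}
The first two estimates show that $\uy=a\ux_{k-1}+b\ux_k$ with $a,b\in\bZ$ and
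$|a|\lesssim1$. By \eqref{eq:dets}, the third one becomes
$|a\varphi_0(\ux_k)\pm b\varphi_1(\ux_{k-1})|\lesssim X_{k-3}$. As
$|\varphi_1(\ux_{k-1})|\asymp X_{k-1}$, this forces $a\ne0$.

Put $\ux=\ux_{k-2}$. By \eqref{eq:est} and the relation
$t_k/t_{k-1}=t_{k-2}+\cO(X_{k-2}^{-1})$, we have
\[
 \frac{\varphi_0(\ux_k)}{\varphi_1(\ux_{k-1})}
 =\frac{t(\ux)\varphi_0(\ux)}{\varphi_1(\ux)}+\cO(X_{k-2}^{-1}).
\]
Hence the number $e=a\,t(\ux)\varphi_0(\ux)\pm b\,\varphi_1(\ux)$ satisfies $|e|\lesssim1$.
The congruences of Step~1 yield
\[
 a\kappa\det(\ux)\,t(\ux)-e\,\psi(\ux)=b'\varphi_1(\ux),
\]
where $e$ and $b'$ are rational numbers with bounded denominators. As
$\det(\ux)=\pm\det(M)^{-1}$ and $|\varphi_1(\ux)|\asymp\|\ux\|$, we have $|b'|\lesssim1$.

So there is a non-zero integral linear form $f$ with $\|f\|\lesssim1$ and
$f(\ux_{k-2})=0$. By \eqref{eq:est}, we get $|f(\Xi)|\lesssim X_{k-2}^{-2}$, and then
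$|f(\ux_{k-3})|\lesssim X_{k-3}^{-1}$ and $|f(\ux_{k-1})|\lesssim X_{k-4}^{-1}$. For large
$k$, the form $f$ therefore vanishes at three independent points, a contradiction.
\end{proof}

Case (a) proves Theorem~\ref{thm:all}(iii) for the constant $\rho$. Suppose that the
estimate holds with another constant $\rho'$. For large $q$, the number $2P_1(q,q)-q$ is
the distance from $q$ to $2\cF$. Comparing with Theorem~\ref{thm:all}(ii) on the diagonal,
we find that $\rho'/\rho$ is a power of $\gamma$. By \eqref{eq:40}, the estimate then holds
with $\rho$ as well, a contradiction. \qed

\section{A ring of traces}
\label{sec:ring}

From now on, $\xi\in\cE_m$ and $\uxi=(1,\xi,\xi^2)$. Then $t(\ux)=mx_0$, $\ur=(0,0,m)$ and
$\langle\ux,\uy\rangle=m(x_1y_0-x_0y_1)$. Choose fourth roots of unity $\omega_j$ with
$\omega_j^2=d_j$ and $\omega_{j+2}=\omega_{j+1}\omega_j$. Put $\tau_j=t_j/\omega_j\in\bG$
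and $s_j=x_{j,1}/x_{j,0}$. For large $j$, we have
\begin{gather}
 \tau_j+\tau_{j+3}=\tau_{j+1}\tau_{j+2},\qquad
 \tau_j^2+\tau_{j+1}^2+\tau_{j+2}^2=\tau_j\tau_{j+1}\tau_{j+2},\label{eq:Markoff}\\
 s_{j+1}-s_j=(-1)^{j+1}m\,\frac{\tau_{j-1}}{\tau_j\tau_{j+1}}.\label{eq:s}
\end{gather}
The first relation comes from \eqref{eq:rec}, and the last one from Lemma~\ref{lem:form}.
For the second one, apply $t$ to \eqref{eq:ker} with the points
$\ux_j,\ux_{j+1},\ux_{j+2}$. As $t(\ur)=0$, this gives
$\tau_j^2+\tau_{j+1}^2=\tau_{j-1}\tau_{j+2}$, and it remains to eliminate $\tau_{j-1}$.

These relations lead us to the ring
\[
 R=\bQ[T_0,T_1,T_2]/(T_0^2+T_1^2+T_2^2-T_0T_1T_2).
\]
Define $T_j\in R$ for all $j\in\bZ$ by $T_j+T_{j+3}=T_{j+1}T_{j+2}$. Any three consecutive
$T_j$ satisfy the defining equation of $R$. So there is an involution $f\mapsto f^*$ of $R$
with $T_j^*=T_{-j}$. We adjoin an indeterminate $S$ and put $S^*=S$.

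Fix an integer $n\ge1$. For each large $k$, let $f\mapsto f^{[k]}$ be the ring morphism
from $R[S]$ to $\bQ(\sqrt{-1})$ given by
\[
 T_j^{[k]}=\tau_{k+j}\quad(j=0,1,2),\qquad S^{[k]}=(-1)^{k+1}s_{k-n}/m .
\]
Put $\rho_k=\rho\gamma^{k+1}/\sqrt5$ and $Z_k=\exp(\rho_k)$. For fixed $j\in\bZ$ and large
$k$, we have $T_j^{[k]}=\tau_{k+j}$, and this number has absolute value
$\asymp Z_k^{\gamma^j}$.

Let $\Lambda$ be the set of non-negative elements of $\bZ[\gamma]$, and let $\bar\lambda$
denote the Galois conjugate of $\lambda$. View $\bZ[\gamma]$ as a lattice in the plane via
$\lambda\mapsto(\lambda,\bar\lambda)$. Each pair $(\gamma^j,\gamma^{j+2})$ is a basis of it.
The cones spanned by these pairs tile the quadrant $\lambda>0$, $\bar\lambda>0$ when $j$ is
even, and the quadrant $\lambda>0$, $\bar\lambda<0$ when $j$ is odd. So each
$\lambda\in\Lambda$ can be written $a\gamma^j+b\gamma^{j+2}$ with $a,b\in\bN$, and the
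monomial
\[
 T^\lambda=T_j^aT_{j+2}^b
\]
depends only on $\lambda$. As $|\bar\lambda|=a\gamma^{-j}+b\gamma^{-j-2}$, we have
$(T^\lambda)^*=T^{|\bar\lambda|}$.

\begin{lemma}
\label{lem:basis}
The products $T^\lambda S^e$ with $\lambda\in\Lambda$ and $e\in\bN$ form a basis of $R[S]$
over $\bQ$. If $f\in R[S]$ is non-zero and $\nu(f)$ is the largest $\lambda$ occurring in
its expansion, then $|f^{[k]}|\asymp Z_k^{\nu(f)}$ for large $k$.
\end{lemma}

\begin{proof}
Consider a finite sum $f=\sum_\lambda P_\lambda(S)T^\lambda$ with non-zero polynomials
$P_\lambda\in\bQ[S]$. The accumulation points of $S^{[k]}$ are $\pm\xi/m$, which are
transcendental. So the term of index $\lambda$ specializes to a number of absolute value
$\asymp Z_k^\lambda$. This proves the estimate and the linear independence.

It remains to show that the $T^\lambda$ span $R$. Let $R_d$ be the image in $R$ of the
polynomials of degree at most $d$. It has dimension
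$\binom{d+3}{3}-\binom{d}{3}=1+3d(d+1)/2$. For $\lambda=x+y\gamma$, put
$|\lambda|_*=\max\{|x|,|y|,|x-y|\}$. This norm is additive on each of the cones spanned by
$\{1,\gamma^2\}$, by $\{\gamma,\gamma^2\}$ and by $\{1,-\gamma\}$. The second cone contains
$\gamma^j$ for $j\ge1$, and the third one contains $(-\gamma)^j$ for $j\le1$. It follows
that
\[
 |a\gamma^j+b\gamma^{j+2}|_*=aF_{|j-1|}+bF_{|j+1|}\quad(a,b\in\bN,\ j\in\bZ).
\]
The recurrence shows that $T_j\in R_d$ for $d=F_{|j-1|}$. Hence $T^\lambda\in R_d$ whenever
$|\lambda|_*\le d$. There are exactly $1+3d(d+1)/2$ such elements $\lambda$ in $\Lambda$,
so these $T^\lambda$ form a basis of $R_d$.
\end{proof}

Put $\nu(0)=-\infty$. By the lemma, $R[S]$ is a domain on which
\[
 \nu(ff')=\nu(f)+\nu(f')\et\nu(f+f')\le\max\{\nu(f),\nu(f')\}.
\]
The same holds for $\bar\nu(f)=\nu(f^*)$, which is the largest $|\bar\lambda|$ occurring in
the expansion of $f$. These two functions depend neither on $\xi$ nor on $n$. We extend
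$\nu$ to the field of fractions $K$ of $R[S]$, where the estimate of the lemma remains
valid.

Finally, we set
\[
 \theta=S+\sum_{j=-n}^{n-1}(-1)^j\frac{T_{j-1}}{T_jT_{j+1}}\in K .
\]
Each term of the sum has $\nu=-2\gamma^j<0$, so $\nu(\theta)=0$. By \eqref{eq:s}, we have
$\theta^{[k]}=(-1)^{k+1}s_{k+n}/m$, and so \eqref{eq:est} gives
\begin{equation}
\label{eq:theta}
 \theta^{[k]}=(-1)^{k+1}\xi/m+\cO\big(Z_k^{-2\gamma^n}\big).
\end{equation}

\section{Proof of Theorem \ref{thm:key}}
\label{sec:key}

For $x=(x_0,x_1,x_2)\in R[S]^3$ and $\uq\in\bR^2$, we put
\begin{gather*}
 E_0(x)=x_0,\quad E_1(x)=x_0\theta-x_1,\quad E_2(x)=x_0\theta^2-x_2,\\
 \ell(x,\uq)=\max_{0\le i\le2}\big(\nu(E_i(x))+q_i\big).
\end{gather*}
The \emph{degree} of $x$ is the largest degree in $S$ of its coordinates. We first prove a
substitute for Minkowski's second theorem.

\begin{proposition}
\label{prop:count}
Let $\uq\in\bR^2$ with $Q=\|\uq\|>0$, and let $d\ge36$ be an integer. For any $n\ge1$,
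there are points $x^{(0)},x^{(1)},x^{(2)}\in R[S]^3$ of degree less than $d$, linearly
independent over $K$, such that
\[
 \ell(x^{(0)},\uq)+\ell(x^{(1)},\uq)+\ell(x^{(2)},\uq)\le q_1+q_2+36Q/d .
\]
\end{proposition}

\begin{proof}
Define the \emph{type} of a non-zero $x$ as the largest index $i$ which realizes the
maximum in $\ell(x,\uq)$. Points $x^{(0)},x^{(1)},x^{(2)}$ of types $0,1,2$ are linearly
independent. Indeed, in the expansion of $\det(E_i(x^{(j)}))$, every term but the diagonal
one has a factor with $i>j$, and so the diagonal term has strictly the largest value of
$\nu$.

Let $\mu_i$ be the infimum of $5Q$ and of the numbers $\ell(x,\uq)$, where $x$ runs through
the non-zero points of type $i$ and degree less than $d$. As $\nu\ge0$ on
$R[S]\setminus\{0\}$, we have $\mu_i\ge-Q$ (distinguish the cases $x_0\ne0$ and $x_0=0$).
It suffices to show that
\begin{equation}
\label{eq:mu}
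 \mu_0+\mu_1+\mu_2\le q_1+q_2+36Q/(d+2).
\end{equation}
For then this sum is less than $3Q$, each $\mu_i$ is less than $5Q$, and we can choose
$x^{(i)}$ of type $i$ with $\ell(x^{(i)},\uq)$ as close to $\mu_i$ as needed.

We count dimensions as a parameter $H$ tends to infinity. Put $H'=2H/\sqrt5$. The multiples
of $\gamma$ are equidistributed modulo $1$. So, for a fixed bounded interval $I$ of length
$|I|$ and a fixed constant $C$,
\begin{equation}
\label{eq:Weyl}
 \#\{\lambda\in\bZ[\gamma]\cap I\,;\,|\bar\lambda|\le H+C\}=|I|H'+o(H).
\end{equation}
Let $U$ be the $\bQ$-vector space of points $x$ of degree less than $d$ whose coordinates
have $\nu\le6Q$ and $\bar\nu\le H$. By Lemma~\ref{lem:basis}, it has dimension
$18dQH'+o(H)$. Fix a non-zero $G\in R$ such that $G\theta$ and $G\theta^2$ lie in $R[S]$,
and put $\delta=\nu(G)$. For $x\in U$, each $GE_i(x)$ belongs to $R[S]$, has degree less
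than $d+2$, and satisfies $\nu\le\delta+6Q$ and $\bar\nu\le H+C$, with $C$ independent of
$H$.

Let $U'$ be the subspace of $U$ where $\ell(x,\uq)\le5Q$. It is defined by the vanishing of
the coefficients of $T^\lambda S^e$ in $GE_i(x)$ for $\delta+5Q-q_i<\lambda\le\delta+6Q$.
By \eqref{eq:Weyl}, we get
\[
 \dim U'\ge\big(18dQ-(d+2)(3Q+q_1+q_2)\big)H'+o(H).
\]

On the other hand, order the triples $(i,\lambda,e)$ according to the lexicographic order
on $(\lambda+q_i,i,e)$. To each non-zero $x\in U'$, attach the largest triple for which
$T^\lambda S^e$ occurs in $GE_i(x)$. By Gaussian elimination, exactly $\dim U'$ triples
arise in this way. For such a triple, $i$ is the type of $x$ and
$\lambda-\delta+q_i=\ell(x,\uq)$ lies in $[\mu_i,5Q]$. Hence \eqref{eq:Weyl} gives
\[
 \dim U'\le(d+2)(15Q-\mu_0-\mu_1-\mu_2)H'+o(H).
\]
Comparing the two estimates yields \eqref{eq:mu}.
\end{proof}

It is essential that the bound in this proposition does not depend on $n$, because the
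loss in the next lemma is small only for large $n$.

\begin{lemma}
\label{lem:spec}
Let $x\in R[S]^3$ be non-zero of degree at most $d$, and suppose that
$\|\uq\|\le\gamma^n$. There is an integer $c\ge1$ such that, for each large $k$, the point
\[
 \uy=c\,t_{k-n}^d\,\big(x_0^{[k]},\ (-1)^{k+1}m\,x_1^{[k]},\ m^2x_2^{[k]}\big)
\]
belongs to $\bG^3\setminus\{0\}$ and satisfies
$L(\uy,\rho_k\uq)\le\rho_k(\ell(x,\uq)+d\gamma^{-n})+\cO(1)$.
\end{lemma}

\begin{proof}
We have $t_{k-n}S^{[k]}=\pm x_{k-n,1}\in\bZ$. So it suffices to take for $c$ a common
denominator for the coefficients of $x$, written as polynomials in $T_0,T_1,T_2,S$. The
point $\uy$ is non-zero by Lemma~\ref{lem:basis}. By \eqref{eq:theta}, we have
\[
 |\Delta_i(\uy)|\ll|t_{k-n}|^d\big(Z_k^{\nu(E_i(x))}+Z_k^{\nu(x_0)-2\gamma^n}\big)
 \quad(0\le i\le2).
\]
The result follows, since $|t_{k-n}|\asymp Z_k^{\gamma^{-n}}$ and
$\nu(x_0)-2\gamma^n+q_i\le\nu(x_0)\le\ell(x,\uq)$.
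\end{proof}

The last lemma compares the two sides of the diagonal by looking at leading coefficients
in $S$.

\begin{lemma}
\label{lem:degen}
Let $0\le q_1\le q_2$. For each non-zero $x\in R[S]^3$, there is a non-zero $x'\in R[S]^3$
of degree at most $2$ with $\ell(x',\uq^+)\le\ell(x,\uq)$.
\end{lemma}

\begin{proof}
Put $l=\ell(x,\uq)$. If $x_0=0$, then $l\ge q_1$ and we take $x'=(0,0,1)$. Otherwise,
write $x_0=aS^e+a'S^{e-1}+\cdots$ with $a\ne0$, where $a'=0$ if $e=0$. Write also
$\theta=S+f$, with $f$ in the field of fractions of $R$. For a polynomial in $S$ over this
field, $\nu$ is the maximum of its values on the coefficients.

Modulo $R$, the coefficients of $S^{e+1}$ and $S^e$ in $E_2(x)$ are $2af$ and
$af^2+2a'f$. If $e\ge1$, the coefficient of $S^{e-1}$ in $E_1(x)$ is $a'f$ modulo $R$.
Hence there are $b,c\in R$ with
\[
 \nu(af-b)\le l-q_2\et\nu(af^2-c)\le l-q_1 .
\]
Take $x'=(a,\,aS+b,\,aS^2+2bS+c)$. Then $\nu(a)\le l$, $E_1(x')=af-b$ and
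$E_2(x')=2(af-b)S+af^2-c$. So $\ell(x',\uq^+)\le l$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:key}}
The case $\uq=0$ is trivial. After rescaling $\uq$, $\up$ and $\varepsilon$ by
$\gamma/\sqrt5$, we may replace $\rho\gamma^k$ by $\rho_k$ in the statement. Choose first
$d\ge36$ with $36\|\uq\|/d\le\varepsilon/2$. Then choose $n$ with $\gamma^n\ge\|\uq\|$ and
$3d\gamma^{-n}\le\varepsilon/2$. Let $x^{(0)},x^{(1)},x^{(2)}$ be given by
Proposition~\ref{prop:count}, and put
\[
 p_{j+1}=\ell(x^{(j)},\uq)+d\gamma^{-n}\quad(j=0,1,2).
\]
These numbers do not depend on $m$ or $\xi$, and their sum is at most
$q_1+q_2+\varepsilon$. The determinant of the $x^{(j)}$ is a non-zero element of $R[S]$. By
Lemma~\ref{lem:basis}, its specializations are non-zero for large $k$. So
Lemma~\ref{lem:spec} yields (i). For (ii), apply Lemma~\ref{lem:degen} to the point
$x^{(j)}$ with the least value of $\ell$. Then specialize $x'$ by Lemma~\ref{lem:spec}, and
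take a non-zero real or imaginary part. \qed

\begin{remark}
The function $\nu$ is computable, by expansion in the basis of Lemma~\ref{lem:basis}. So,
for rational $\uq$ and $\varepsilon$, suitable points $x^{(j)}$ can be found by a search
which terminates. They give $\uP^\infty$ to any prescribed accuracy.
\end{remark}

\section{A specific example}
\label{sec:ex}

We prove Theorem~\ref{thm:ex}. Let $M$ be as in \eqref{eq:M}. Take $a=1$ if $m$ is even
and $a=2$ if $m$ is odd, and put
\[
 \ux_0=(0,1,0),\qquad\ux_1=\big(a,\ -ma/2,\ m^2a/4+1/a\big).
\]
These are integer matrices of determinants $-1$ and $1$. Define $W_0=\ux_0M$,
$W_1=\ux_1\,\tM$ and $W_{i+2}=W_{i+1}W_i$, and let $\ux_i=W_iM_i^{-1}$. The matrix
$W_0\ux_1$ is symmetric with upper left entry $-a$, and $\ux_2$ is its transpose. The proof
of \eqref{eq:rec} shows, by induction, that \eqref{eq:rec} holds for $i\ge0$ and that all
$\ux_i$ are symmetric. So (E1) holds. The relation \eqref{eq:s} only uses (E1), so it holds
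as well.

We have $t_0=0$, $t_1=-t_2=ma\ge2$ and $t_3=-(ma)^2$. As $t_{i+2}=t_{i+1}t_i\pm t_{i-1}$,
induction gives, for $i\ge2$,
\[
 |t_i|\ge2,\qquad|t_{i+1}|\ge\max\{4,2|t_{i-1}|\},\qquad
 \frac34\le\frac{|t_{i+2}|}{|t_{i+1}t_i|}\le\frac54 .
\]
By \eqref{eq:s}, the sequence $(s_i)$ converges. Since $\det(\ux_i)=\pm1$, it follows that
$\|W_i\|\asymp\|\ux_i\|\asymp|t_i|$ for $i\ge1$. By the converse quoted in
section~\ref{ssec:ext}, the sequence $(W_i)$ belongs to a number $\xi\in\cE_m$.

Let $B\ge1$ be an integer. The map $(W,W')\mapsto(W',W'W)$ permutes the finite set
$\GL_2(\bZ/B\bZ)^2$. So $\ux_k\equiv(0,1,0)\bmod B$ for infinitely many even $k$. For such
$k$, the integers $y_0=x_{k,0}/B$ and $y_2=x_{k,2}/B$ satisfy
\[
 |y_0|\,|y_0\xi^2-y_2|\ll B^{-2},
\]
with a constant independent of $B$. Thus $\xi^2$ has unbounded partial quotients.

Now let $y_0\ge1$ and $y_2$ be any integers with $q:=-\log|\xi^2-y_2/y_0|\ge0$, and let
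$y_1$ be the integer nearest to $y_0\xi$. The points $(0,1,0)$ and $(y_0,y_1,y_2)$ show
that
\begin{equation}
\label{eq:L2}
 L_{\uxi,1}(0,q)\le0\et L_{\uxi,2}(0,q)\le\log y_0 .
\end{equation}
By monotonicity and \eqref{eq:Mink}, we deduce that
\[
 L_{\uxi,3}(q/2,q)-q/2\ge q/2-\log y_0-\cO(1)
 =-\tfrac12\log\big(y_0|y_0\xi^2-y_2|\big)-\cO(1).
\]
Hence $L_{\uxi,3}(q/2,q)-q/2$ is unbounded for $q\ge0$. If
$\uL_\uxi(\gamma\uq)-\gamma\uL_\uxi(\uq)$ were bounded on this half-line, then
$\uL_\uxi(\uq)$ would lie within bounded distance of
$\lim\gamma^{-k}\uL_\uxi(\gamma^k\uq)$. By Theorem~\ref{thm:main}(iii), that limit is
$(q/2,q/2,q/2)$ at $\uq=(q/2,q)$. This is a contradiction. \qed

\section{Weighted exponents of approximation}
\label{sec:exp}

For $\sigma\ge0$, the weighted exponents of \cite[Section~15]{R2026} are given by
\[
 \lambda_\sigma(\uxi)^{-1}=\liminf_{q\to\infty}\frac{L_{\uxi,1}(q,\sigma q)}{q}
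 \et
 \widehat\lambda_\sigma(\uxi)^{-1}=\limsup_{q\to\infty}\frac{L_{\uxi,1}(q,\sigma q)}{q}.
\]
They are studied there for $\sigma\le1$. We can now treat the weights $\sigma\ge1$.

\begin{theorem}
Let $\xi\in\cE_m$ and $\uxi=(1,\xi,\xi^2)$. Then $\xi^2$ has irrationality exponent $2$. For
every $\sigma$, both weighted exponents are independent of $m$ and $\xi$. Moreover,
\[
 \lambda_\sigma(\uxi)=2/\sigma\quad(1\le\sigma\le2),\qquad
 \widehat\lambda_\sigma(\uxi)=\gamma/\sigma\quad(1\le\sigma\le\sigma_0),
\]
and $\lambda_\sigma(\uxi)=\widehat\lambda_\sigma(\uxi)=1$ for $\sigma\ge2$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}(iii) gives $L_{\uxi,2}(0,q)=q/2+o(q)$. The inequalities
\eqref{eq:L2} hold for any irrational $\xi^2$, and they then yield
$|\xi^2-y_2/y_0|\ge y_0^{-2-o(1)}$. This is the first assertion.

By \eqref{eq:main}, the inverses of the two exponents are the minimum and the maximum of
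$P_1^\infty(q,\sigma q)/q$ for $1\le q\le\gamma$. So they do not depend on $\xi$, and they
are equal to $1$ for $\sigma\ge2$.

For $1\le\sigma\le2$, monotonicity gives
$P_1^\infty(q,\sigma q)\ge P_1^\infty(\sigma q/2,\sigma q)=\sigma q/2$. In the other
direction, the point $\ux_k$ shows that $L_{\uxi,1}(q,\sigma q)\le\sigma q/2+\cO(1)$ when
$\sigma q=2\rho F_k$. Hence $\lambda_\sigma(\uxi)=2/\sigma$.

Finally, for $1\le\sigma\le\sigma_0$, Theorem~\ref{thm:main}(i) gives
$\widehat\lambda_\sigma(\uxi)=\widehat\lambda_{1/\sigma}(\uxi)/\sigma$. As
$1-\gamma^{-4}\le1/\sigma\le1$, we have $\widehat\lambda_{1/\sigma}(\uxi)=\gamma$ by
\cite[Theorem~15.2]{R2026}.
\end{proof}

\end{document}
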